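\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem*{theorem_A}{Asymptotic Formula (Thm.~\ref{thm:asymptotic})}
\newtheorem*{theorem_B}{Short Period Theorem (Thm.~\ref{thm:short})}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\HH{\mathcal H}
\def\CC{\mathcal C}

\begin{document}

\title{Counting Period Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The periods of a word of length $n$ form a subset of $\lbrace 1,\dots,n\rbrace$.
The problem of estimating the number $\kappa_n$ of subsets that occur goes back to
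Guibas and Odlyzko, and the previous upper and lower bounds differ by a factor
$n^{\log_2\log_2 n+O(1)}$. We prove an asymptotic formula for $\kappa_n$; in particular
$\kappa_n$ is within a constant factor of the number of binary partitions of $n$.
We also find the asymptotic proportion of period sets that contain a period at most $n/2$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A {\em period} of a word $w_1\cdots w_n$ is an integer $1\le p\le n$ such that $w_i=w_{i+p}$
whenever both sides are defined. The set of all periods is the {\em period set}, or
{\em autocorrelation}, of the word. It governs how many longer words avoid the given one,
and how long one waits to see it in a random text \cite{GO_overlaps}. Let $\kappa_n$ be
the number of different period sets of words of length $n$. Guibas and Odlyzko
\cite{GO_periods} proved that the same period sets occur over every alphabet with at least
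two letters (see \cite{HHI} for a short proof), so there is no need to specify one.

How large is $\kappa_n$? Put $L=\log_2 n$. Guibas and Odlyzko showed that $\log_2\kappa_n$
lies between two constant multiples of $L^2$. Rivals and Rahmann \cite{RR} improved the
lower bound to half the number of partitions of $n+1$ into powers of $2$. Twenty years
later Rivals, Sweering and Wang \cite{RSW} improved the upper bound enough to prove the
conjecture of Guibas and Odlyzko that $\log\kappa_n/\log^2n$ converges. Together these
results give
$$\tfrac12L^2-L\log_2L+O(L)\le\log_2\kappa_n\le\tfrac12L^2+\tfrac32L$$
and we know of nothing sharper. The two bounds on $\kappa_n$ differ by more than any power of $n$.
Our first theorem determines $\kappa_n$ up to a factor $1+o(1)$. Write
$$\eta(x):=\log_2\frac{x}{\log_2x}\quad\text{ and }\quad K(t):=\sum_{n\ge0}\kappa_nt^n$$

\begin{theorem_A}
There is a continuous, strictly positive function $\Theta$ of period $1$ such that,
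with $\eta=\eta(n)$,
$$\kappa_n\sim\frac{\Theta(\eta)}{\sqrt{2\pi}}\;n^{\log_2e-1/2}\;2^{\eta^2/2}$$
It is given by $\Theta(v)=\lim_{k\to\infty}2^{-(v+k)(v+k+1)/2}K(\exp(-2^{-v-k}))$.
\end{theorem_A}

In particular the lower bound of Rivals and Rahmann has the true order of magnitude.
The reason is that period sets with a short period are rare, and our second theorem says
exactly how rare:

\begin{theorem_B}
Let $\alpha=\log_2(3/2)$. The proportion of period sets of length $n$ that contain a
period $p\le n/2$ is asymptotic to
$$\frac{3^{\alpha/2}}{2}\cdot\frac{\Theta(\eta-\alpha)}{\Theta(\eta)}\cdot
\left(\frac{\log_2n}{n}\right)^{\alpha}$$
\end{theorem_B}

We also obtain an exact expansion of $K(t)$ as a sum of rational functions
(Proposition~\ref{prop:exact}), and we describe the least period and the number of periods
in a typical period set (Theorem~\ref{thm:typical}).

The plan of the proof is borrowed from Calegari's work on the tautological lamination
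\cite{Calegari}. In \S~2 of that paper the special role of borders of at most half the length
turns a count into a functional equation in $t$ and $t^2$, which is solved by iteration.
In \S~5 a sequence of first returns is grown step by step from a list of options, and
is controlled by the monotonicity of its increments. We apply both devices to the
nested borders of one word. The steps that more than double the length give the functional
equation, and all other steps are drawn from a list of options. The list itself is a form of the
recursive characterization in \cite{GO_periods}, and the analysis of the doubling steps
is in the tradition of Mahler \cite{Mahler} and de Bruijn \cite{deBruijn}. The new ingredient is
the proof, in \S~\ref{section:types} and \S~\ref{section:rare}, that the other steps
change the count by only a bounded factor.

\section{Chains of borders}\label{section:chains}

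A {\em border} of a word is a nonempty proper prefix which is also a suffix. A word of length
$n$ has period $p<n$ if and only if it has a border of length $n-p$.

\begin{definition}[Chain]
The {\em chain} of a word of length $n$ is the sequence $0=n_0<n_1<\cdots<n_k=n$
consisting of $0$, the lengths of the borders, and $n$. Its {\em length} is $n$; we write $|c|$
for the length of a chain $c$. The $i$th {\em step} goes from $n_{i-1}$ to $n_i$, and has
{\em increment} $p_i:=n_i-n_{i-1}$.
\end{definition}

Thus $\kappa_n$ is the number of chains of length $n$, and the number of steps is the number
of periods. The empty word has the {\em trivial} chain $(0)$, so $\kappa_0=1$.
The borders of a word that are shorter than a given border $V$ are exactly the borders of $V$.
Hence an initial segment of a chain is a chain, and $p_i$ is the least period of the prefix
of length $n_i$.

Since the alphabet does not matter, we take it to be infinite. We use the following
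consequence of the theorem of Fine and Wilf \cite{FW}: if $p$ is the least period of a word of
length $m$, and $q$ is a period with $p+q\le m$, then $p$ divides $q$.

\begin{lemma}[Options]\label{lemma:options}
Let $c$ be a chain of length $m$ and, if $c$ is nontrivial, let $p$ be its last increment.
Appending $n>m$ to $c$ gives a chain if and only if the new step is of one of the
following three kinds:
\begin{enumerate}
\item{{\bf free:} $n>2m$;}
\item{{\bf repeat:} $n=m+p$;}
\item{{\bf overlap:} $n=2m-r$, where $r$ is an entry of $c$ and $p$ does not divide $m-r$.}
\end{enumerate}
The trivial chain admits only free steps.
\end{lemma}
\begin{proof}
Suppose $W$ has length $n\le2m$ and its longest border $V$ has chain $c$. The two copies of $V$
share $r:=2m-n$ letters, so $r$ is an entry of $c$. The least period of $W$ is $p':=n-m=m-r$.
If $p$ divides $p'$, then the first $p'$ letters of $W$, which lie in $V$, form a power of a word of
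length $p$. Then $W$ has period $p$, so $p'=p$. The step is therefore a repeat or an overlap.

Conversely, let $V$ be a word with chain $c$. If $n>2m$, take $W=VZV$ where $Z$ consists of $n-2m$
distinct new letters. The first letter of $Z$ occurs only once in $W$, so no border is longer than $V$.

In the other two cases $p':=n-m$ is a period of $V$. Extend $V$ with period $p'$ to a word $W$ of
length $n$, so that $V$ is a border of $W$. Since $n\ge2p'$, the least period $q$ of $W$ divides $p'$.
If $q<p'$, then $q\le m/2$ is a period of $V$, so $p$ divides $q$. Then $p$ is a proper divisor of
$p'$, which is false for both repeats and overlaps. So $q=p'$ and $V$ is the longest border of $W$.
\end{proof}

A {\em run} in a chain is a maximal block of consecutive steps with the same increment.

\begin{lemma}[Runs]\label{lemma:runs}
The increments of a chain are nondecreasing, and each run consists of one free or overlap step
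followed by repeats. If a run with increment $p$ starts at the entry $m$, then $m<2p$;
moreover $m<p$ if and only if its first step is free. In particular each run multiplies the
length by more than $3/2$.
\end{lemma}
\begin{proof}
A free step from $m$ has increment greater than $m$, and so greater than all earlier increments.
An overlap step from $m$ has an increment $p\le m$ which is a period of the prefix of length $m$
and is not divisible by the least period $p_0$ of that prefix. Hence $p>p_0$ and $p+p_0>m$.
\end{proof}

Let $h_n$ be the number of chains of length $n\ge1$ whose last step is not free. This is
the number of period sets containing a period at most $n/2$. Put $h_0=1$ and
$\HH(t):=\sum h_nt^n$. Sorting chains by their last step gives:

\begin{proposition}[Recursion]\label{prop:recursion}
We have $\kappa_n=h_n+\sum_{m<n/2}\kappa_m$. Equivalently,
$$K(t)=\HH(t)+\frac{t}{1-t}K(t^2)$$
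\end{proposition}

Iterating, we get
$$K(t)=\sum_{j\ge0}\HH(t^{2^j})\prod_{i=0}^{j-1}\frac{t^{2^i}}{1-t^{2^i}}$$
If we replace $\HH$ by $1$ we count the chains all of whose steps are free. This gives the lower
bound of \cite{RR}, namely half the number of binary partitions of $n+1$.

The trouble is that $h_n$ depends on whole chains and not merely on their lengths, and a chain
can have a great many options.

\begin{example}[Many options]\label{example:many}
The word ${\tt a}^r{\tt b}{\tt a}^r$ has chain $(0,1,\dots,r,2r+1)$, and admits $r$ different overlap
steps. So the number of overlap steps can be comparable to the length, and each of them
grows the chain more slowly than any free step does.
\end{example}

\section{Types}\label{section:types}

\begin{definition}[Type and slack]
The {\em type} of a chain records the kind of each step and, for each overlap step, the
{\em index} $j$ for which $r=n_j$. If the $i$th step is free, its {\em slack} is the positive integer
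$f_i:=n_i-2n_{i-1}$.
\end{definition}

A chain is determined by its type and its slacks. It turns out that the slacks are unconstrained.

\begin{lemma}[Slacks are independent]\label{lemma:slack}
If the slacks of a chain are replaced by arbitrary positive integers and the type is kept,
the result is a chain. Its length is $\sum\gamma_if_i$, where the sum is over the free steps and the
$\gamma_i$ are positive integers depending only on the type.
\end{lemma}
\begin{proof}
By induction on the number of steps, it suffices for the first claim to show that the divisibility
condition in Lemma~\ref{lemma:options} depends only on the type.
Let the last run of $(n_0,\dots,n_k)$ start at $n_s$ and have increment $p$. Since $n_s<2p$, an entry $n_j$
is congruent to $n_k$ mod $p$ if and only if $j\ge s$ or $n_j=n_s-p$. If the run begins with a free step,
then $n_s-p<0$. If it begins with an overlap of index $j'$, then $n_s-p=n_{j'}$. So the allowed indices
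for a new overlap step are the $j<s$, with the exception of $j'$ in the second case.

For the second claim, observe that
$$p_i=f_i+p_1+\cdots+p_{i-1},\qquad p_i=p_{i-1},\qquad p_i=p_{j+1}+\cdots+p_{i-1}$$
for a free step, a repeat, and an overlap of index $j$ respectively. So every increment is a linear form
in the slacks with non-negative integer coefficients.
\end{proof}

The proof lists the types explicitly, and summing over the slacks gives:

\begin{proposition}[Exact formula]\label{prop:exact}
As formal power series,
$$K(t)=\sum_{\text{\rm types}}\;\prod_{i\text{ \rm free}}\frac{t^{\gamma_i}}{1-t^{\gamma_i}}$$
\end{proposition}

\begin{example}
The word {\tt abaababaaba} has chain $(0,1,3,6,11)$. Two free steps are followed by overlaps of index
$0$ and $1$. The chains of this type are
$$(0,\;f_1,\;2f_1+f_2,\;4f_1+2f_2,\;7f_1+4f_2)$$
and they contribute $t^{11}/\big((1-t^7)(1-t^4)\big)$ to $K(t)$.
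\end{example}

\begin{definition}[Weight]
For a nontrivial chain $c$, let $\gamma(c)$ be the coefficient $\gamma_i$ of its last free step, and let
$A(c)$ be the largest number of steps in one of its runs. For the trivial chain put $\gamma=A=1$.
The {\em weight} of $c$ is $\omega(c):=\gamma(c)A(c)$.
\end{definition}

The factor $A$ will control the number of options, and the factor $\gamma$ will let us pass from chains
of length at most $n$ to chains of length exactly $n$.

\begin{lemma}[Weights]\label{lemma:weights}
Let $c$ be a chain.
\begin{enumerate}
\item{Appending a free step does not increase $\gamma$ and does not change $A$.}
\item{Appending an overlap step at most doubles $\gamma$ and does not change $A$.}
\item{If the last run of $c$ has one step, then appending $a-1$ repeats multiplies each of
$\gamma$ and $A$ by at most $a$.}
\item{If $c$ is nontrivial, then $\gamma(c)$ and $A(c)$ are at most $|c|$, and $c$ has at most
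$A(c)(1+\log_{3/2}|c|)$ steps.}
\end{enumerate}
\end{lemma}
\begin{proof}
A free step resets $\gamma$ to $1$. For (2) and (3), the inequalities $2m-r\le2m$ and
$m+ap\le a(m+p)$ hold coefficientwise between linear forms in the slacks.
For (4), Lemma~\ref{lemma:runs} shows that there are at most $1+\log_{3/2}|c|$ runs.
\end{proof}

\begin{lemma}[Spreading]\label{lemma:spreading}
Let $\CC$ be a set of nontrivial chains, membership in which depends only on the type. For every $n$ and
every $\Delta>0$,
$$\#\lbrace c\in\CC:|c|=n\rbrace\le\frac1\Delta\sum_{c\in\CC,\;|c|\le n+\Delta}\gamma(c)$$
\end{lemma}
\begin{proof}
Let $c\in\CC$ have length $n$, and put $\gamma=\gamma(c)$. Increase its last slack by an integer
$0\le i\le\Delta/\gamma$. By Lemma~\ref{lemma:slack} we get more than $\Delta/\gamma$ chains of the same type,
of lengths $n+i\gamma\le n+\Delta$. They contribute more than $\Delta$ to the sum. The type and length of any one
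of them determine $i$, and hence $c$, so no chain is used twice.
\end{proof}

\section{A comparison series}\label{section:series}

We write $f\ll g$ for $f=O(g)$, and $f\asymp g$ if $f\ll g\ll f$. The {\em counting function} of a set of
chains is the number (or total weight) of its members of length at most $x$, for real $x\ge0$.

Define an operator $T$ by
$$TG(x):=\int_0^xG(v/2)\,dv$$
If $G$ is non-negative and nondecreasing then $\sum_{1\le n\le x}G((n-1)/2)\le TG(x)$. So if a set of chains has
counting function $G$, the chains obtained from it by appending one free step have counting function at most
$TG$. By Lemma~\ref{lemma:weights} this remains true when we count with the weight $\omega$.

Following Mahler \cite{Mahler}, we compare our counts with the series
$$U(x):=\sum_{j\ge0}u_j(x),\qquad u_j(x):=\frac{x^j}{j!\,2^{j(j-1)/2}}$$
Since $Tu_j=u_{j+1}$, we have $TU=U-1$. For large $x$ put $L=\log_2x$, $\eta=\eta(x)=L-\log_2L$, and
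$$Q(x):=\frac{x^{\log_2e+1/2}\;2^{\eta^2/2}}{\sqrt{2\pi}\,L}$$

\begin{lemma}[Growth]\label{lemma:growth}
The following hold as $x\to\infty$.
\begin{enumerate}
\item{Put $s=j-\eta$. Then $u_j(x)\sim2^{-s(s-1)/2}Q(x)$ uniformly for bounded $s$, and
$u_j(x)\ll2^{-|s|}Q(x)$ uniformly for all $j$. Hence $U\asymp Q$ and $\log_2U(x)\sim L^2/2$.}
\item{For fixed real $\mu$, and uniformly for bounded $z$,
$$Q(2^\mu x)\sim2^{\mu(\mu+1)/2}(x/L)^\mu Q(x)\quad\text{ and }\quad Q(x(1+z/L))\sim e^zQ(x)$$}
\item{For fixed $\beta,\theta>0$ and a fixed integer $a_0\ge2$,
$$\sum_{a_0\le a\le x}a^2\,U\Big(\frac{\beta x}{a+\theta}\Big)\ll U\Big(\frac{\beta x}{a_0+\theta}\Big)$$}
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\ell=\log_2L$. For $j=L-\ell+s$ with $s$ bounded, we have $j\log_2j=j\ell+(s-\ell)\log_2e+o(1)$. So by
Stirling's formula
$$\log_2u_j(x)=j\eta-\tfrac12j(j-1)+L\log_2e-\tfrac12\log_2(2\pi L)+o(1)$$
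Substituting $j=\eta+s$ gives the first estimate in (1). The ratio $u_{j+1}/u_j=x/((j+1)2^j)$ is $\asymp1$ at
$j=\lfloor\eta\rfloor$, and drops by a factor of at least $2$ each time $j$ increases. This gives the second.

For (2), use $\eta(2^\mu x)=\eta+\mu-\mu\log_2e/L+O(L^{-2})$ for the first formula, and
$d\log Q/d\log x=\eta+O(1)$ for the second.

For each $j\ge4$, the inequality (3) holds with $u_j$ in place of $U$ and with a constant independent of $j$.
The terms with $j\le3$ contribute $O(x^6)$, and $U$ grows faster than any power.
\end{proof}

By (1) and (2), $U(\beta x)\asymp(x/L)^{\log_2\beta}U(x)$ for fixed $\beta>0$, and changing $x$ by $O(x/L)$ changes $U(x)$
by a bounded factor. We use these two facts freely.

\begin{lemma}[Free chains]\label{lemma:free}
The number of chains of length at most $x$ with only free steps is $\gg U(x)$.
\end{lemma}
\begin{proof}
A chain of $j$ free steps has length $\sum_{i=1}^j2^{j-i}f_i$. Rounding down shows that the number of choices of
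slacks is at least the volume of the set of real $f_i\ge1$ with $\sum2^{j-i}f_i\le x$. This volume is
$u_j(x-2^j+1)$. For large $x$ take $j=\lfloor\eta\rfloor$. Then $2^j\le x/L$ and $j\le L$, so the volume is at least
$(1-1/L)^Lu_j(x)\gg U(x)$.
\end{proof}

\section{Most steps are free}\label{section:rare}

Let $\Omega(x)$ be the total weight of all chains of length at most $x$. Let $\Omega_F$, $\Omega_R$ and $\Omega_O$ be the
contributions of the chains whose last step is free, a repeat and an overlap respectively, and put
$\Omega_N:=\Omega_R+\Omega_O$. From now on $\lambda:=24/25$.

\begin{proposition}[Main estimate]\label{prop:main}
For $x\ge0$ we have $\Omega(x)\ll U(x)$ and $\Omega_N(x)\ll U(\lambda x)$.
\end{proposition}
\begin{proof}
Let $M(x):=\sup_{0\le v\le x}\Omega(v)/U(v)$, which is finite and at least $1$. Let $x$ be large, and abbreviate
$M=M(3x/4)$. All implied constants are absolute. We have $\Omega=1+\Omega_F+\Omega_N$, and
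\begin{equation}\label{eq:free}
1+\Omega_F(x)\le1+T\Omega(x)\le1+M\cdot(U(x)-1)\le M\,U(x)
\end{equation}
We claim that
\begin{equation}\label{eq:nonfree}
\Omega_N(x)\ll x^{-1/16}M\,U(x)
\end{equation}

{\em Repeats.} Suppose the last run of a chain of length at most $x$ starts at $m$ and has $a\ge2$ steps of
increment $p$. Since $m<2p$, we have $m+ap\ge(m+p)(a+2)/3$. The chain is determined by $a$ and by its initial segment
of length $m+p$. By Lemmas~\ref{lemma:weights} and \ref{lemma:growth},
$$\Omega_R(x)\le\sum_{2\le a\le x}a^2\,\Omega\Big(\frac{3x}{a+2}\Big)\ll M\,U(3x/4)\ll x^{-2/5}M\,U(x)$$

{\em Overlaps.} A chain counted by $\Omega_O(x)$ is given by a chain $c'$ and an entry $r$ of $c'$ with $2|c'|-r\le x$.
Its weight is at most $2\omega(c')$, and $|c'|<2x/3$ by Lemma~\ref{lemma:runs}. Put $y=x^{14/15}$. There are three cases.

{\em Case 1: $r\le y$.} There are at most $y+1$ choices of $r$, and $|c'|\le(x+y)/2$. The contribution is
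$$\ll y\,M\,U\Big(\frac{x+y}2\Big)\ll\frac{yL}{x}M\,U(x)=x^{-1/15}L\,M\,U(x)$$

{\em Case 2: $r>y$, and $c'$ has at most $x^{1/3}$ entries greater than $y$.} Since $\log_2(3/2)>0.58$, the contribution is
$$\ll x^{1/3}M\,U(2x/3)\ll x^{-1/5}M\,U(x)$$

{\em Case 3: $c'$ has more than $x^{1/3}$ entries greater than $y$.} The steps arriving at these entries have nondecreasing
increments whose sum is at most $x$. So the first of them has increment less than $x^{2/3}$. The run containing this step
starts below $2x^{2/3}$, by Lemma~\ref{lemma:runs}, and it ends above $y$. It is followed by at most
$\log_{3/2}(x/y)\le L/8$ further runs. A run is specified by its increment and its number of steps, for which there are at most $x^2$
choices. So the number of chains $c'$ is $\ll x^{2+L/4}\,\Omega(2x^{2/3})$. Each has at most $x$ choices of $r$, and the resulting
chain has weight at most $x^2$. The contribution is
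$$\ll x^{5+L/4}M\,U(2x^{2/3})=M\cdot2^{(1/4+2/9+o(1))L^2}$$
Since $1/4+2/9<1/2$, this is $\ll x^{-1}M\,U(x)$.

This proves \eqref{eq:nonfree}. Together with \eqref{eq:free} it gives
$$M(x)\le\big(1+O(x^{-1/16})\big)M(3x/4)$$
The product of these factors along a geometric progression converges, so $M(x)$ is bounded. Now \eqref{eq:nonfree}
gives $\Omega_N(x)\ll U(\lambda x)$, because $\log_2(1/\lambda)<1/16$.
\end{proof}

Put $S(x):=\sum_{n\le x}\kappa_n$ and $H(x):=\sum_{n\le x}h_n$.

\begin{corollary}[Order of magnitude]\label{cor:order}
We have
$$S(x)\asymp U(x),\qquad H(x)\ll U(\lambda x),\qquad h_n\ll U(\lambda n/2),\qquad\kappa_n\asymp U(n/2)$$
In particular $\kappa_n$ is within a constant factor of the number of binary partitions of $n+1$, and so also of $n$.
\end{corollary}
\begin{proof}
The first two estimates follow from Proposition~\ref{prop:main} and Lemma~\ref{lemma:free}. For the third, apply
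Lemma~\ref{lemma:spreading} with $\Delta=n/\log_2n$ to get
$$h_n\le\frac{\Omega_N(n+\Delta)}{\Delta}\ll\frac{\log_2n}{n}\,U(\lambda n)\ll U(\lambda n/2)$$
The fourth follows, since $\kappa_n=h_n+S((n-1)/2)$. Finally, by Lemma~\ref{lemma:free} the number of chains of length $n$ with
only free steps is also $\asymp U(n/2)$.
\end{proof}

\section{The asymptotic formula}\label{section:asymptotic}

It remains to iterate the recursion, and to see that only finitely many iterates matter.

\begin{proposition}[Cumulative count]\label{prop:cumulative}
The limit
$$\Theta(v):=\lim_{k\to\infty}2^{-(v+k)(v+k+1)/2}K(\exp(-2^{-v-k}))$$
exists, and is a continuous, strictly positive function of period $1$. As $x\to\infty$ we have $S(x)\sim\Theta(\eta(x))Q(x)$.
\end{proposition}
\begin{proof}
The function $S(v/2)$ is constant on each interval $[n-1,n)$. So summing Proposition~\ref{prop:recursion} gives
$$S=D+TS,\quad\text{ where }\quad D(x):=H(x)-(x-\lfloor x\rfloor)S(x/2)$$
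By Corollary~\ref{cor:order}, $|D(x)|\ll U(\lambda x)=\sum_i\lambda^iu_i(x)$. Also $T^jS\ll\sum_{i\ge j}u_i$ tends to $0$ pointwise as
$j\to\infty$. Hence $S=\sum_{j\ge0}T^jD$. By Lemma~\ref{lemma:growth}(1), and since $1/2<\lambda<1$,
\begin{equation}\label{eq:dominate}
|T^jD(x)|\ll\sum_{i\ge0}\lambda^iu_{i+j}(x)\ll\lambda^{|j-\eta|}Q(x)
\end{equation}
uniformly in $j$.

For $j\ge1$, induction on $j$ gives
$$T^jD(x)=\frac{2^j}{(j-1)!\,2^{j(j-1)/2}}\int_0^{x/2^j}(x-2^jv)^{j-1}D(v)\,dv$$
With $\sigma:=j2^j/x$ this becomes
$$T^jD(x)=u_j(x)\cdot\sigma\int_0^{j/\sigma}\Big(1-\frac{\sigma v}j\Big)^{j-1}D(v)\,dv$$
Let $x\to\infty$ while $s=j-\eta$ stays bounded. Then $\sigma=2^sj/L\sim2^s$. The kernel is at most $e^{-\sigma v/2}$, and $D$ grows
subexponentially. By dominated convergence and Lemma~\ref{lemma:growth}(1),
$$\frac{T^jD(x)}{Q(x)}=\varphi(s)+o(1),\quad\text{ where }\quad
\varphi(s):=2^{-s(s-1)/2}\cdot2^s\int_0^\infty e^{-2^sv}D(v)\,dv$$
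uniformly for bounded $s$. The function $\varphi$ is continuous. Every real $s$ is of the form $j-\eta(x)$ for arbitrarily large $x$,
so \eqref{eq:dominate} gives $|\varphi(s)|\ll\lambda^{|s|}$. Using \eqref{eq:dominate} again to sum over $j$, we get
$$\frac{S(x)}{Q(x)}=\sum_{j\in\Z}\varphi(j-\eta)+o(1)$$
The sum is a continuous function of $\eta$ of period $1$. It is strictly positive because $S\gg Q$.

Finally we identify the sum. The Laplace transform of $S$ at $\sigma>0$ is $K(e^{-\sigma})/\sigma$, and that of $TS$ is
$K(e^{-2\sigma})/\sigma^2$. Therefore
$$\varphi(s)=g(s)-g(s+1),\quad\text{ where }\quad g(s):=2^{-s(s-1)/2}K(\exp(-2^s))$$
Since $g(s)\to0$ as $s\to+\infty$, the sum telescopes to $\lim_{k\to\infty}g(-\eta-k)$, which is $\Theta(\eta)$.
\end{proof}

\begin{theorem}[Asymptotic Formula]\label{thm:asymptotic}
With $\eta=\eta(n)$,
$$\kappa_n\sim\frac{\Theta(\eta)}{\sqrt{2\pi}}\;n^{\log_2e-1/2}\;2^{\eta^2/2}$$
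In particular $\kappa_{n+1}/\kappa_n\to1$.
\end{theorem}
\begin{proof}
By Corollary~\ref{cor:order}, $h_n=o(\kappa_n)$, so $\kappa_n\sim S((n-1)/2)$. We have $\eta((n-1)/2)=\eta-1+o(1)$, and
Lemma~\ref{lemma:growth}(2) gives $Q((n-1)/2)\sim Q(n)\log_2n/n$. Now apply Proposition~\ref{prop:cumulative}.
\end{proof}

\begin{remark}
De Bruijn's formula for binary partitions \cite{deBruijn} has the same shape, with a periodic factor that is very nearly,
but not quite, constant. We have not evaluated $\Theta$ numerically, and we do not prove that it is nonconstant.
\end{remark}

\section{Short periods and typical periods}\label{section:typical}

The cheapest way to have a period at most $n/2$ is to take a free step and then repeat it once. We show that almost every period
set with a short period arises in this way.

\begin{theorem}[Short Period]\label{thm:short}
Let $\alpha=\log_2(3/2)$ and $\eta=\eta(n)$. Then $h_n\sim S(n/3)/2$, and
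$$\frac{h_n}{\kappa_n}\sim\frac{3^{\alpha/2}}{2}\cdot\frac{\Theta(\eta-\alpha)}{\Theta(\eta)}\cdot
\left(\frac{\log_2n}{n}\right)^{\alpha}$$
\end{theorem}
\begin{proof}
A chain of length $n$ that ends with a free step and one repeat has last entries $m,m+p,m+2p$ with $p>m$. Its initial segment of length $m$
is arbitrary, subject to $m<n/3$ and $m\equiv n$ mod $2$. Since $\kappa_{m+1}/\kappa_m\to1$ and $\kappa_m=o(S(m))$, the number of these chains is
asymptotic to $S(n/3)/2$.

Call the other chains counted by $h_n$ {\em exceptional}. Let $\Gamma(x)$ be the sum of $\gamma(c)$ over exceptional chains of length at most $x$,
and let $\Gamma_O(x)$ be the part coming from chains that end with an overlap. We claim that for $x\ge2$,
\begin{equation}\label{eq:exceptional}
\Gamma(x)\ll\log x\cdot U(2\lambda x/3)
\end{equation}

Consider first $\Gamma_O$. Deleting the last step leaves a chain $c'$ with $|c'|<2x/3$. It has at least two steps, since a chain with one step admits
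no overlap. By Lemma~\ref{lemma:weights}, each $c'$ contributes $\ll\omega(c')\log x$. We bound the total weight of the possible $c'$ as follows.
\begin{enumerate}
\item{Those whose last step is not free have total weight at most $\Omega_N(2x/3)\ll U(2\lambda x/3)$.}
\item{Those whose last step is free, but whose previous step is not, have total weight at most $T\Omega_N(2x/3)\ll U(2\lambda x/3)$.}
\item{If the last two steps are free, an overlap must use an entry $r<|c'|/4$, so $|c'|<4x/7$. The total weight is $\ll U(4x/7)\le U(2\lambda x/3)$.}
\end{enumerate}
So $\Gamma_O$ satisfies \eqref{eq:exceptional}.

Any other exceptional chain ends with a run of $a$ steps, say from $m$ with increment $p$. Either the run begins with an overlap and $a\ge2$,
or it begins with a free step and $a\ge3$. In the first case $m+p\le3x/(a+2)$ as before. In the second case $p>m$, so $m+p\le2x/(a+1)$.
By Lemmas~\ref{lemma:weights} and \ref{lemma:growth}(3) these chains contribute at most
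$$\sum_{2\le a\le x}a\,\Gamma_O\Big(\frac{3x}{a+2}\Big)+\sum_{3\le a\le x}a\,\Omega\Big(\frac{2x}{a+1}\Big)\ll\log x\cdot U(x/2)$$
This proves \eqref{eq:exceptional}.

Being exceptional depends only on the type. By Lemma~\ref{lemma:spreading} with $\Delta=n/\log_2n$, the number of exceptional chains of length $n$ is
$$\ll\frac{\log^2n}{n}\,U(2\lambda n/3)\ll\log n\cdot U(\lambda n/3)=o(S(n/3))$$
Thus $h_n\sim S(n/3)/2$. The formula for $h_n/\kappa_n$ follows from Proposition~\ref{prop:cumulative}, since Lemma~\ref{lemma:growth}(2) gives
$Q(n/3)/Q(n/2)\sim3^{\alpha/2}(\log_2n/n)^\alpha$.
\end{proof}

\begin{theorem}[Typical Period Set]\label{thm:typical}
Choose one of the $\kappa_n$ period sets of length $n$ uniformly at random. Let $p$ be its least element and $k$ its cardinality.
\begin{enumerate}
\item{For each $z\ge0$, the probability that $p>\frac n2(1+z/\log_2n)$ tends to $e^{-z}$.}
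\item{For each $\epsilon>0$ there is a $J$ such that, for all large $n$, we have $|k-\eta(n)|\le J$ with probability at least $1-\epsilon$.}
\end{enumerate}
\end{theorem}
\begin{proof}
The chains in (1) are obtained by appending a free step to an arbitrary chain of length less than $\frac n2(1-z/\log_2n)$. So (1) follows from
Proposition~\ref{prop:cumulative} and Lemma~\ref{lemma:growth}(2).

With probability tending to $1$ the last step is free. Given this, deleting it leaves a uniformly random chain of length at most $x=(n-1)/2$.
Such a chain consists of a {\em seed}, which is trivial or ends with a step that is not free, followed by some number $j\ge0$ of free steps.
Seeds have counting function $H$. As in \eqref{eq:dominate}, the number of chains with a given $j$ is at most
$T^jH(x)\ll\lambda^{|j-\eta(x)|}S(x)$. So $j-\eta(n)$ is bounded in probability.

By Theorem~\ref{thm:short} we have $H(v)=o(U(\lambda v))$. So the seeds of length greater than $y$ have counting function at most $\epsilon_yU(\lambda v)$,
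where $\epsilon_y\to0$ as $y\to\infty$. Applying $\sum_jT^j$ shows that they occur with probability $O(\epsilon_y)$. A seed of length at most $y$ has at
most $y$ steps, and (2) follows.
\end{proof}

\section{Table of Values}

Table~\ref{table} gives $\kappa_n$, $h_n$, and the number $\phi_n$ of chains of length $n$ with only free steps, for $n\le12$. The values were obtained
by hand from Lemma~\ref{lemma:options}. For instance, the six chains counted by $h_8$ are
\begin{gather*}
(0,4,8),\quad(0,1,4,8),\quad(0,2,5,8),\quad(0,1,2,5,8),\\
(0,2,4,6,8),\quad(0,1,2,\dots,8)
\end{gather*}
By Corollary~\ref{cor:order} the ratio $\kappa_n/\phi_n$ is bounded, and by Theorem~\ref{thm:short} the ratio $h_n/\kappa_n$ tends to $0$, although
neither is apparent at this scale.

\begin{table}[ht]
\centering
\begin{tabular}{c|c c c c c c c c c c c c}
$n$ & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8 & 9 & 10 & 11 & 12\\
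\hline
$\kappa_n$ & 1 & 2 & 3 & 4 & 6 & 8 & 10 & 13 & 17 & 21 & 27 & 30\\
$h_n$ & 0 & 1 & 1 & 2 & 2 & 4 & 3 & 6 & 6 & 10 & 10 & 13\\
$\phi_n$ & 1 & 1 & 2 & 2 & 3 & 3 & 5 & 5 & 7 & 7 & 10 & 10\\
\hline
\end{tabular}
\vskip 12pt
\caption{Values of $\kappa_n$, $h_n$ and $\phi_n$}\label{table}
\end{table}

\end{document}
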